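\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\B}{{\bf B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Existence of solutions for a semilinear wave equation\\ with initial data in Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
$$
\mbox{(P)}\qquad
\partial_t^2u-\Delta u=|u|^p\quad\mbox{in}\quad\R^N\times(0,T),\qquad
(u,\partial_tu)|_{t=0}=(f,g),
$$
when $\nabla f$ and $g$ are only assumed to lie in a Lebesgue space.
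The Strauss conjecture is shown to hold for small data in the scale-invariant Lebesgue space,
with a solution bounded linearly by the data, if and only if $N\le 7$.
No weight, support condition, symmetry, or angular regularity is required.
For $N=3$ and every $p>1$ we also find all $r$ for which problem~(P) is locally solvable for all data in $W^{1,r}\times L^r$.
The borderline value of $r$ is allowed unless $p=1+\sqrt2$.
For that power we identify the optimal singularity of $g$, which contains a logarithmic factor.
\end{abstract}

\section{Introduction}
This paper is concerned with the semilinear wave equation
\begin{equation}
\tag{P}\label{eq:P}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u=|u|^p & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
(u(\cdot,0),\partial_tu(\cdot,0))=(f,g) & \quad\mbox{in}\quad\R^N,
\end{array}
\right.
\end{equation}
where $N\ge2$, $p>1$, and $T\in(0,\infty]$.
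Our aim is to decide when the size of $\nabla f$ and $g$ alone, measured in a Lebesgue space, guarantees a solution.
Solutions are understood in the following sense.

\begin{definition}
\label{D:1.1}
Let $f,g\in L^1_{\rm loc}(\R^N)$.
A function $u\in L^p_{\rm loc}(\R^N\times[0,T))$ is called a solution to problem~\eqref{eq:P} in $\R^N\times(0,T)$ if
$$
\int_0^T\!\!\int_{\R^N}\left\{u(\partial_t^2\phi-\Delta\phi)-|u|^p\phi\right\}dx\,dt
=\int_{\R^N}\left\{g\,\phi(\cdot,0)-f\,\partial_t\phi(\cdot,0)\right\}dx
$$
for all $\phi\in C_c^\infty(\R^N\times(-\infty,T))$.
\end{definition}
Set
$$
\gamma:=\frac{2}{p-1},\qquad r_*:=\frac{N}{\gamma+1}=\frac{N(p-1)}{p+1},\qquad
p_H:=1+\frac{4N}{N^2-1},\qquad p_C:=\frac{N+3}{N-1},
$$
and let $p_S$ be the Strauss exponent, that is, the positive root of $(N-1)p^2-(N+1)p-2=0$.
The scaling $u\mapsto\lambda^\gamma u(\lambda x,\lambda t)$ preserves the equation.
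It also preserves the norms of $\nabla f$ and $g$ in $L^{r_*}$ and in $\dot H^{s_c-1}$, where $s_c:=N/2-\gamma$.
The following facts are known.
\begin{itemize}
\item[(1)]
For small data in $C_c^\infty$, global-in-time solutions exist if $p>p_S$, while blow-up occurs if $p\le p_S$.
This dichotomy goes back to John~\cite{J} for $N=3$ and was conjectured by Strauss~\cite{St} for general $N$.
The existence part for $p_S<p\le p_C$ was completed by Georgiev, Lindblad, and Sogge~\cite{GLS}.
See also \cite{G,Ta}, and \cite{Sc,Si,YZ} for blow-up.
It was asked in \cite[Section~1]{GLS} how far the regularity assumptions on the data can be relaxed.
\item[(2)]
If $1/2\le s_c\le1$, so that $p\ge p_C$, then smallness in $\dot H^{s_c}\times\dot H^{s_c-1}$ gives a global-in-time solution.
If $p<p_C$, the problem is ill-posed in this space because of concentration along light rays (see \cite{LS}).
Below $p_C$, results at the critical regularity have been obtained for radial data \cite{Hi,LS}
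and for data with angular regularity about a fixed point \cite{FW,HMSSZ,KNO}.
In particular, Fang and Wang~\cite{FW} reached $p_S$ in this way for $N\le4$.
\item[(3)]
If $p>p_H$, the estimate of Harmse~\cite{Ha} and Oberlin~\cite{O} permits an iteration in an unweighted space-time Lebesgue space.
See \cite{FW,LS}, and \cite{RY} for related results.
If $p\le p_H$, this space does not even contain the free waves with data in $C_c^\infty$.
\item[(4)]
For the heat equation with the same power, local solvability for nonnegative data in $L^r$ is completely understood \cite{BC,CZ,W}.
The borderline value of $r$ is allowed except at the Fujita exponent, where the optimal singularity has a logarithmic factor \cite{BP,HI}.
The sharp local theory of \eqref{eq:P} has been developed in $L^2$-based spaces \cite{Li,LS,T}.
See \cite{RS} for slowly decaying data.
\end{itemize}

Two questions remain.
Does the Strauss conjecture hold for small data in $L^{r_*}$, a space which distinguishes no point of $\R^N$?
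What is the counterpart of (4) for the wave equation?
We answer the first question in every dimension and the second one for $N=3$.

Balls in $\R^N$ and in $\R^{N+1}$ are denoted by $B(x,R)$ and $\B(z,R)$, respectively, where $z=(x,t)$.
We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$, $r'$ for the conjugate exponent of $r$,
and $\chi_A$ for the indicator of a set $A$. Put $\jb{s}:=1+|s|$ and
$$
\sigma:=\frac{N-1}{2},\qquad d:=p\gamma=\gamma+2=2p'.
$$
Functions on $\R^N\times(0,T)$ are extended by zero to $\R^{N+1}$.
\vspace{3pt}

Our first two theorems concern global-in-time solutions.
\begin{theorem}
\label{T:1.1}
Let $2\le N\le7$ and $p_S<p\le p_C$.
There exist $\delta>0$ and $C>0$ with the following property.
If $f\in L^{N/\gamma}$ and
$$
\Lambda:=\|\nabla f\|_{r_*}+\|g\|_{r_*}\le\delta,
$$
then problem~\eqref{eq:P} has a solution $u$ in $\R^N\times(0,\infty)$ such that
\begin{equation}
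\label{eq:1.1}
\int_{\B(z,R)}|u|^p\,dx\,dt\le C\Lambda^pR^{N+1-d},\qquad z\in\R^{N+1},\ R>0.
\end{equation}
\end{theorem}

\begin{theorem}
\label{T:1.2}
Let $N\ge8$ and $p_0:=(N^2+3N-2)/(N^2-N+2)$. Then $p_S<p_0<p_C$.
For every $p\in(p_S,p_0)$, the conclusion of Theorem~{\rm\ref{T:1.1}} is false,
even if the data are restricted to $f=0$ and $g\in C_c^\infty(\R^N)$.
\end{theorem}
The main content of Theorem~\ref{T:1.1} is the range $p_S<p\le p_H$.
In the remaining range the proof follows the classical route in~(3).

Next, let $N=3$, so that $p_S=1+\sqrt2$, and define
$$
r(p):=\max\left\{\frac{3p}{2p+1},\ \frac{3(p-1)}{p+1},\ \frac{p-1}{2}\right\}.
$$
We distinguish four cases:
$$
\begin{array}{ll}
{\rm (A)}\quad 1<p<p_S,\quad r(p)=\dfrac{3p}{2p+1};\qquad &
{\rm (B)}\quad p=p_S,\quad r(p)=r_*=\dfrac3p;\vspace{7pt}\\
{\rm (C)}\quad p_S<p<5,\quad r(p)=r_*; &
{\rm (D)}\quad p\ge5,\quad r(p)=\dfrac{p-1}{2}.
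\end{array}
$$

\begin{theorem}
\label{T:1.3}
Let $N=3$, $p>1$, and $1\le r<\infty$.
\begin{itemize}
\item[{\rm (1)}]
Assume that $r\ge r(p)$ in cases {\rm (A)}, {\rm (C)}, and {\rm (D)}, and that $r>r(p)$ in case~{\rm (B)}.
Then problem~\eqref{eq:P} has a local-in-time solution for every $(f,g)\in W^{1,r}\times L^r$.
\item[{\rm (2)}]
For every other pair $(p,r)$, there exists a nonnegative, compactly supported $g\in L^r$ such that
problem~\eqref{eq:P} with data $(0,\epsilon g)$ has no local-in-time solution for any $\epsilon>0$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T:1.4}
Let $N=3$ and $p=1+\sqrt2$. Set
$$
h_*(s):=s^{-p}\left[\log\left(e+\frac1s\right)\right]^{-\frac{1}{p-1}},\qquad s>0.
$$
There exist $c_*,c^*>0$ such that, for $f=0$, the following hold.
\begin{itemize}
\item[{\rm (1)}] If $|g(x)|\le c_*h_*(|x|)\chi_{B(0,1)}(x)$, then problem~\eqref{eq:P} has a solution in $\R^3\times(0,1)$.
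\item[{\rm (2)}] If $g(x)\ge c^*h_*(|x|)\chi_{B(0,1)}(x)$, then problem~\eqref{eq:P} has no local-in-time solution.
\end{itemize}
\end{theorem}
Thus the Strauss exponent also governs local solvability with singular data, as the Fujita exponent does for the heat equation.

We outline the method.
The weighted estimate of \cite{GLS} is tied to one light cone.
We consider all weights $w$ that satisfy the dual condition on every translate and dilate of that cone,
and we measure $u$ by the supremum of $\|u\|_{L^p(w)}$ over these weights.
The Duhamel term is then controlled by duality (Proposition~\ref{P:3.1}).
The key point is a bound for free waves with Lebesgue data which is uniform in $w$ (Proposition~\ref{P:3.2}).
The same construction with Morrey weights handles $N=3$ and $p>3$.
Duality arguments for superlinear problems with a positive kernel go back to Baras and Pierre~\cite{BP} and Kalton and Verbitsky~\cite{KV},
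and norms defined by families of weights are familiar from the theory of Morrey spaces \cite{AX}.
In case~(A) we use the two-scale Lebesgue spaces of Tao~\cite{T}.

Section~2 contains the iteration scheme and standard linear estimates.
Section~3 treats the spaces defined by weights.
Theorems~\ref{T:1.1} and \ref{T:1.2} are proved in Section~4, and Theorem~\ref{T:1.3}~(1) in Section~5.
Section~6 gives necessary conditions for solvability and completes the proofs of Theorems~\ref{T:1.3} and \ref{T:1.4}.
Section~7 comments on the scope of the results.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants which may change from line to line.

\subsection{Approximate solutions}
Let $E$ be the forward fundamental solution of $\partial_t^2-\Delta$.
Set $W(t):=\sin(t|D|)/|D|$ and $u_L(t):=\partial_tW(t)f+W(t)g$.
The linear wave equation has at most one distributional solution supported in $\{t\ge0\}$.
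Hence $u\in L^p_{\rm loc}(\R^N\times[0,T))$ is a solution to problem~\eqref{eq:P} if and only if
\begin{equation}
\label{eq:2.1}
u=u_L+E*|u|^p\quad\mbox{in}\quad\{t<T\}.
\end{equation}
Define $u_0:=u_L$ and $u_{n+1}:=u_L+E*|u_n|^p$.

Let $X$ be a Banach space of functions on $\R^N\times(0,T)$, continuously embedded in $L^p_{\rm loc}(\R^N\times[0,T))$.
We call $X$ {\it $p$-admissible} if, for $v\in X$ and measurable $u$ and $G$,
\begin{itemize}
\item[(X1)] $|u|\le|v|$ implies $u\in X$ and $\|u\|_X\le\|v\|_X$;
\item[(X2)] $|G|\le|v|^p$ implies that $E*G$, restricted to $\{t<T\}$, lies in $X$ and $\|E*G\|_X\le C\|v\|_X^p$.
\end{itemize}

\begin{lemma}
\label{L:2.1}
Let $X$ be $p$-admissible. If $\|u_L\|_X$ is small enough,
then $\{u_n\}$ converges in $X$ to a solution $u$ of problem~\eqref{eq:P}, and $\|u\|_X\le2\|u_L\|_X$.
\end{lemma}
{\bf Proof.}
Let $\|u\|_X,\|v\|_X\le\epsilon$ and $e:=\|u-v\|_X>0$. Then
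$$
\big||u|^p-|v|^p\big|\le p(|u|+|v|)^{p-1}|u-v|
\le p\,\epsilon^{p-1}e\left(\frac{|u|+|v|}{\epsilon}+\frac{|u-v|}{e}\right)^p.
$$
By (X1) and (X2) we get $\|E*(|u|^p-|v|^p)\|_X\le C\epsilon^{p-1}e$.
Hence $u\mapsto u_L+E*|u|^p$ is a contraction of the ball of radius $\epsilon=2\|u_L\|_X$ if $\epsilon$ is small.
\qed

\subsection{Scaling and localization}
\begin{lemma}
\label{L:2.2}
Let $N=3$ and $\max\{1,r_*\}\le r\le s<\infty$.
Assume that $\{u_n\}$ converges in $L^p_{\rm loc}(\R^3\times[0,1))$
for all data which are supported in $B(0,3)$ and small enough in $W^{1,r}\times L^r$.
Then problem~\eqref{eq:P} has a local-in-time solution for every $(f,g)\in W^{1,s}\times L^s$.
\end{lemma}
{\bf Proof.}
Set $f_\tau:=\tau^\gamma f(\tau\cdot)$ and $g_\tau:=\tau^{\gamma+1}g(\tau\cdot)$.
Since $s\ge r_*$, the Sobolev embedding gives $f\in L^\ell$ with $\ell:=\max\{s,3/\gamma\}$.
By H\"older's inequality, the norm of $(f_\tau,g_\tau)$ in $W^{1,r}\times L^r$ on $B(y,3)$ is at most
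$$
C\tau^{\gamma-\frac3\ell}\|f\|_{L^\ell(B(\tau y,3\tau))}
+C\tau^{\gamma+1-\frac3s}\big\||\nabla f|+|g|\big\|_{L^s(B(\tau y,3\tau))}.
$$
This tends to zero as $\tau\to0$, uniformly in $y$.

Fix a small $\tau$, and multiply $(f_\tau,g_\tau)$ by the translate of a fixed cutoff function,
equal to one on $B(y,2)$ and supported in $B(y,3)$.
The approximate solutions for these data converge.
By finite speed of propagation they agree in $\{|x-y|<2-t,\ 0\le t<1\}$ with those for $(f_\tau,g_\tau)$.
Hence the latter converge in $L^p_{\rm loc}(\R^3\times[0,1))$, and their limit satisfies \eqref{eq:2.1}.
Scaling back, we obtain a solution in $\R^3\times(0,\tau)$.
\qed

\subsection{Preliminary lemmas}
Fix $\Theta\in C_c^\infty(\R^N)$ with $\Theta=1$ near the origin.
For $\nu\in2^\Z$, put $P_\nu:=\Theta(\nu D)-\Theta(2\nu D)$, so that $\nu$ is a wavelength.
Put $P_*:=\Theta(2D)=1-\sum_{\nu\le1}P_\nu$.
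We write $U_\nu(t)$ for any operator $e^{\pm it|D|}\psi(\nu D)$ with a fixed $\psi\in C_c^\infty(\R^N\setminus\{0\})$.
Then
\begin{equation}
\label{eq:2.2}
P_\nu u_L(t)\ \mbox{ is a finite sum of terms }\ \nu U_\nu(t)P_\nu h,\qquad h\in\{\partial_1f,\dots,\partial_Nf,g\}.
\end{equation}
Estimates for $U_\nu$ follow from those for $U_1$, since $[U_\nu(t)\varphi](x)=[U_1(t/\nu)\varphi(\nu\cdot)](x/\nu)$.
The operators $U_1(t)$ are uniformly bounded on $L^2$. By stationary phase, their convolution kernel $K$ satisfies
\begin{equation}
\label{eq:2.3}
|K(x,t)|\le C_M\jb{t}^{-\sigma}\jb{|x|-|t|}^{-M}\quad\mbox{for every }M>0.
\end{equation}
We also recall the estimate of Strichartz~\cite{S2}:
\begin{equation}
\label{eq:2.4}
\|U_1\varphi\|_{L^m(\R^{N+1})}\le C\|\varphi\|_2,\qquad m\ge\frac{2(N+1)}{N-1}.
\end{equation}

\begin{lemma}
\label{L:2.3}
Let $1<b<2$, $m<\infty$, and $(N-1)m>\max\{2N,(N+1)b\}$. Then
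$$
\|U_\nu\varphi\|_{L^m(\R^{N+1})}\le C\nu^{\frac{N+1}{m}-\frac Nb}\|\varphi\|_b.
$$
\end{lemma}
{\bf Proof.}
Let $\nu=1$. The set of pairs $(1/b,1/m)\in[0,1]^2$ for which the estimate holds is convex.
By Bernstein's inequality in $\R^N$ and in $\R^{N+1}$, it is stable under increasing $1/b$ and decreasing $1/m$.
Interpolating \eqref{eq:2.3} with the $L^2$ bound, we get
$\|U_1(t)\varphi\|_m\le C\jb{t}^{-\sigma(1-2/m)}\|\varphi\|_{m'}$ for $m\ge2$.
Thus the set contains $(1/m',1/m)$ whenever $m>2N/(N-1)$.
By this and \eqref{eq:2.4}, its closure contains $(\frac{N+1}{2N},\frac{N-1}{2N})$ and $(\frac12,\frac{N-1}{2(N+1)})$.
Both points lie on the line $(N-1)m=(N+1)b$.
Hence the pairs in the statement are interior points of the closure, and by convexity they belong to the set.
\qed

\begin{lemma}
\label{L:2.4}
{\rm (1)} If $1<r<b<\infty$, then
$\sum_\nu\big(\nu^{\frac Nr-\frac Nb}\|P_\nu h\|_b\big)^r\le C\|h\|_r^r$.
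\vspace{3pt}
\newline
{\rm (2)} Let $a>0$ and $1\le m_0<m<m_1<\infty$. If
$\|v_\nu\|_{L^{m_i}(\mu)}\le\nu^{a(\frac1{m_i}-\frac1m)}c_\nu$ for $i=0,1$ and $\nu\in2^\Z$, then
$$
\Big\|\sum_\nu|v_\nu|\Big\|_{L^m(\mu)}\le C\|\{c_\nu\}\|_{\ell^m},
$$
where $C$ is independent of the measure $\mu$.
\end{lemma}
{\bf Proof.}
By Young's inequality, $\nu^{-N/b}\|P_\nu h\|_b\le C\nu^{-N/s}\|h\|_s$ for $1\le s\le b$.
Give the point $\nu$ the mass $\nu^N$.
Then $h\mapsto\{\nu^{-N/b}\|P_\nu h\|_b\}$ is of weak type $(s,s)$ for these $s$, and the Marcinkiewicz theorem gives~(1).
Assertion~(2) is the description of $(L^{m_0},L^{m_1})_{\theta,m}=L^m$ by the discrete $J$-method,
where $1/m=(1-\theta)/m_0+\theta/m_1$ (see \cite[Sections~3.2 and 5.2]{BL}).
\qed

\section{Estimates in spaces defined by weights}
\subsection{The class of weights}
We work in one of the following two settings.
\begin{itemize}
\item[(I)]
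$N\ge2$ and $p_S<p\le p_C$. Set $q:=p+1$ and fix $\beta$ such that
\begin{equation}
\label{eq:3.1}
\frac{1}{pq}<\beta<\sigma-\frac Nq.
\end{equation}
This is possible because $p>p_S$. Set $\Omega:=\{t-|x|>1\}$, $\omega:=t^2-|x|^2$, and
$$
[w]:=\|\omega^{-p\beta}w\|_{L^q(\Omega)},\qquad [H]':=\|\omega^{p\beta}H\|_{L^{q'}(\Omega)}.
$$
\item[(II)]
$N=3$ and $p>3$. Set $\Omega:=\B(0,1)$, $[w]:=\|w\|_{L^1(\Omega)}$, and $[H]':=\|H\|_{L^\infty(\Omega)}$.
\end{itemize}
In setting~(I) we use \cite[Theorem~1.2]{GLS}, which states the following.
If $N\ge2$, $2\le q\le2(N+1)/(N-1)$, $\beta_1<\sigma-N/q$, $\beta_2>1/q$, and $H$ vanishes outside $\{t-|x|>1\}$, then
\begin{equation}
\label{eq:3.2}
\|\omega^{\beta_1}E*H\|_{L^q}\le C\|\omega^{\beta_2}H\|_{L^{q'}}.
\end{equation}

For $z\in\R^{N+1}$ and $\lambda>0$, put $w_{z,\lambda}:=\lambda^{N+1-d}w(z+\lambda\,\cdot)$.
Let $\W$ be the set of nonnegative measurable functions $w$ on $\R^{N+1}$ such that
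$$
[w_{z,\lambda}]\le1\quad\mbox{for all }z\in\R^{N+1}\mbox{ and }\lambda>0.
$$
The set $\W$ is convex and invariant under $w\mapsto w_{z,\lambda}$. Since $\Omega$ contains a closed ball, we have
\begin{equation}
\label{eq:3.3}
\int_{\B(z,R)}w\le CR^d,\qquad w\in\W,\ z\in\R^{N+1},\ R>0.
\end{equation}
Let $X_p$ be the space of measurable functions $u$ on $\R^N\times(0,\infty)$ such that
$$
\|u\|_{X_p}:=\sup_{w\in\W}\|u\|_{L^p(w)}<\infty,\qquad
\mbox{where}\quad\|u\|_{L^m(w)}^m:=\int_{\R^{N+1}}|u|^mw.
$$
By \eqref{eq:3.3}, bounded functions with bounded support belong to $X_p$.

\begin{lemma}
\label{L:3.1}
In both settings, $c\chi_{\B(0,1)}\in\W$ for some $c>0$. Consequently,
\begin{equation}
\label{eq:3.4}
\int_{\B(z,R)}|u|^p\le CR^{N+1-d}\|u\|_{X_p}^p,\qquad z\in\R^{N+1},\ R>0.
\end{equation}
\end{lemma}
{\bf Proof.}
We must show that $[\chi_{\B}]\le CR^{N+1-d}$ for every ball $\B$ of radius $R$.
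In setting~(II) this follows from $[\chi_\B]\le C\min\{1,R^4\}$ and $0<d<4$.

In setting~(I) we have $\omega\ge t(t-|x|)\ge1$ in $\Omega$, and $pq\beta>1$.
Thus $\omega^{-pq\beta}\le t^{-1}(t-|x|)^{-pq\beta}\le1$.
A sphere in $\R^N$ of radius at most $t$ meets a ball of radius $R$ in a set of area at most $C\min\{t,R\}^{N-1}\le CtR^{N-2}$.
Integrating first over spheres, then in $|x|$, and finally in $t$, we obtain
$$
[\chi_\B]^q\le C\min\{R^{N+1},R^{N-1}\}.
$$
The condition $p_S<p\le p_C$ gives $N-1<q(N+1-d)\le N+1$, and the claim follows.
The invariance of $\W$ then yields \eqref{eq:3.4}.
\qed

By \eqref{eq:3.4} and Fatou's lemma, $X_p$ is a Banach space satisfying (X1).
We call a weight {\it positive} if it has a positive lower bound on each bounded set.
A countable convex combination of dilates of $c\chi_{\B(0,1)}$ is a positive weight $w_*\in\W$.
For $w\in\W$, the weight $(w+w_*)/2\in\W$ is positive and is at least $w/2$.
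It therefore suffices to prove upper bounds for positive weights.

\subsection{The inhomogeneous term}
\begin{proposition}
\label{P:3.1}
In both settings, $X_p$ is $p$-admissible.
\end{proposition}
{\bf Proof.}
\underline{Step 1.}
We show that
\begin{equation}
\label{eq:3.5}
\|E*H\|_{L^p(w)}\le C[H]',\qquad H\in C_c^\infty(\Omega),\ w\in\W.
\end{equation}
In setting~(I), $E*H$ is supported in $\Omega$. Since $p/q+1/q=1$, H\"older's inequality gives
$$
\int|E*H|^pw\le\|\omega^\beta E*H\|_{L^q(\Omega)}^p\,[w].
$$
We then apply \eqref{eq:3.2} with $(\beta_1,\beta_2)=(\beta,p\beta)$.
In setting~(II), the formula
$$
[E*H](x,t)=\frac1{4\pi}\int_{\R^3}\frac{H(y,t-|x-y|)}{|x-y|}\,dy
$$
gives $|E*H|\le C\jb{z}^{-1}[H]'$.
Since $d=2p'<p$, we have $\int\jb{z}^{-p}w\le C$ by \eqref{eq:3.3}. Thus \eqref{eq:3.5} holds.
\vspace{3pt}
\newline
\underline{Step 2.}
Let $w\in\W$ be positive and $\phi\in C_c^\infty(\R^{N+1})$.
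Set $\|\phi\|_w:=\|\phi w^{-1/p}\|_{L^{p'}}$ and $\Psi:=E(-\,\cdot)*\phi$.
For $H\in C_c^\infty(\Omega)$, Step~1 gives
$$
\left|\int H\Psi\right|=\left|\int(E*H)\phi\right|\le C[H]'\|\phi\|_w.
$$
Hence $[\Psi]\le C\|\phi\|_w$.
Now replace $(w,\phi)$ by $(w_{z,\lambda},\lambda^2\phi_{z,\lambda})$.
Then $\Psi$ is replaced by $\Psi_{z,\lambda}$, while
$$
\|\lambda^2\phi_{z,\lambda}\|_{w_{z,\lambda}}=\lambda^{2-\frac{d}{p'}}\|\phi\|_w=\|\phi\|_w.
$$
Therefore $[\Psi_{z,\lambda}]\le C\|\phi\|_w$ for all $z$ and $\lambda$.
In other words, $|\Psi|$ is $C\|\phi\|_w$ times an element of~$\W$.
\vspace{3pt}
\newline
\underline{Step 3.}
Let $v\in X_p$ and $|G|\le|v|^p$.
Then $G$ is locally integrable and supported in $\{t\ge0\}$, so $E*G$ is a well-defined distribution. By Step~2,
$$
|\langle E*G,\phi\rangle|\le\int|v|^p|\Psi|\le C\|v\|_{X_p}^p\|\phi\|_w.
$$
By the Hahn--Banach and Riesz theorems, $E*G$ is a function and $\|E*G\|_{L^p(w)}\le C\|v\|_{X_p}^p$.
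The constant is independent of $w$, and (X2) follows.
\qed

\subsection{Free waves}
\begin{proposition}
\label{P:3.2}
In setting~{\rm (I)}, let $1<b<\min\{p,q'\}$. Then, for every $m$ close enough to $p$,
$$
\|\chi_{\{t>0\}}U_\nu\varphi\|_{L^m(w)}\le C\nu^{\frac dm-\frac Nb}\|\varphi\|_b,\qquad w\in\W,\ \nu\in2^\Z.
$$
\end{proposition}
{\bf Proof.}
By the invariance of $\W$ we may assume that $\nu=1$. We may also assume that $w$ is positive.
Set $\kappa:=N/q-p\beta$. By \eqref{eq:3.1} we have $N-\kappa=p(N/q+\beta)<\sigma p$.
Since $b<p$ and $b'>q$, the inequalities
\begin{equation}
\label{eq:3.6}
b<m<\frac{b'}{q'},\qquad N-\kappa<\sigma m
\end{equation}
hold for $m=p$, and hence for all nearby $m$.
For such $m$, define $\vartheta$, $k$, and $s$ by
$$
\vartheta:=\frac2b-1,\qquad\frac{\vartheta}{k}:=\frac1m-\frac1{b'},\qquad
s:=\frac{k}{\vartheta m}=\left(1-\frac m{b'}\right)^{-1}.
$$
Then $0<\vartheta<1$, $1<k<\infty$, $1<s<q$, and $(1-\vartheta)/2=1/b'$.

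For $T=1,2,4,\dots$, let $\Pi_T:=\{(x,t):T\le1+t<2T\}$. For $y\in\R^N$ and $j\in\Z$, let
$$
\Sigma_j:=\{(x,t)\in\Pi_T\,:\,j\le|x-y|-t<j+1\},\qquad z_j:=(y,-j-3).
$$
The set $\Sigma_j-z_j$ lies in $\{2<t-|x|\le3\}\subset\Omega$, and $\omega\le CT\jb{j}$ on it.
Thus $[w_{z_j,1}]\le1$ gives $\|w\|_{L^q(\Sigma_j)}\le C(T\jb{j})^{p\beta}$.
Since $|\Sigma_j|\le C(T\jb{j})^N$, H\"older's inequality yields
$$
\int_{\Sigma_j}w^s\le C(T\jb{j})^{N-s\kappa}.
$$
Summing over $j$ with the aid of \eqref{eq:2.3}, we get
$$
\int_{\Pi_T}|K(x-y,t)|^kw(x,t)^s\,dx\,dt\le CT^{-\sigma k+N-s\kappa}
$$
uniformly in $y$. By Minkowski's inequality and the $L^2$ bound for $U_1(t)$,
$$
\|U_1\varphi\|_{L^k(\Pi_T,\,w^sdz)}\le CT^{-\sigma+\frac{N-s\kappa}{k}}\|\varphi\|_1,\qquad
\|U_1\varphi\|_{L^2(\Pi_T,\,dz)}\le CT^{\frac12}\|\varphi\|_2.
$$
We apply the Stein--Weiss theorem on interpolation with change of measure \cite[Section~5.5]{BL},
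giving the first estimate the weight $\vartheta$.
The resulting exponents are $b$ and $m$, and the resulting measure is $w^{sm\vartheta/k}dz=w\,dz$.
Since $\vartheta+2/b'=1$, the power of $T$ is
$$
-\sigma\vartheta+N\left(\frac1m-\frac1{b'}\right)-\frac\kappa m+\frac1{b'}=-\sigma+\frac{N-\kappa}{m}.
$$
This is negative by \eqref{eq:3.6}. Summation over $T$ completes the proof.
\qed

\begin{lemma}
\label{L:3.2}
In setting~{\rm (II)}, let $1\le m<\infty$ and $w\in\W$.
If $v\in L^m(\R^4)$ has Fourier support in $\B(0,C/\nu)$, then
$\|v\|_{L^m(w)}\le C\nu^{(d-4)/m}\|v\|_{L^m(\R^4)}$.
\end{lemma}
{\bf Proof.}
We have $v=v*\phi_\nu$, where $\phi_\nu=\nu^{-4}\phi(\cdot/\nu)$ and $\phi$ is a fixed even Schwartz function.
Then $|v|^m\le C|v|^m*|\phi_\nu|$, while $w*|\phi_\nu|\le C\nu^{d-4}$ by \eqref{eq:3.3}.
\qed

\section{Proofs of Theorems~\ref{T:1.1} and \ref{T:1.2}}
{\bf Proof of Theorem~\ref{T:1.1}.}
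Since $p>p_S>(N+1)/(N-1)$, we have $\gamma<N-1$ and $r_*>1$.
Thus $u_L=\sum_\nu P_\nu u_L$ in the sense of distributions.
For $b>r_*$, set
\begin{equation}
\label{eq:4.1}
c_\nu:=\nu^{\gamma+1-\frac Nb}\left(\|P_\nu\nabla f\|_b+\|P_\nu g\|_b\right).
\end{equation}
Lemma~\ref{L:2.4}~(1) gives $\|\{c_\nu\}\|_{\ell^{r_*}}\le C\Lambda$.
\vspace{3pt}
\newline
\underline{Step 1.}
Let $p_S<p\le p_H$. We claim that
\begin{equation}
\label{eq:4.2}
r_*<\min\{p,q'\}.
\end{equation}
The exponent $r_*$ increases with $p$, and $q'$ decreases. At $p=p_H$,
$$
r_*=\frac{2N^2}{N^2+2N-1}<\frac{2(N^2+2N-1)}{N^2+4N-1}=q',
$$
because this inequality reduces to $(3N-1)(N-1)>0$.
Next, $r_*<p$ is equivalent to $p^2-(N-1)p+N>0$.
This holds for all $p$ if $N\le5$, for $p<2$ if $N=6$, and for $p<3-\sqrt2$ if $N=7$.
Since $p_H=59/35<2$ for $N=6$ and $p_H=19/12<3-\sqrt2$ for $N=7$, we obtain \eqref{eq:4.2}.

Choose $b\in(r_*,\min\{p,q'\})$. By \eqref{eq:2.2} and Proposition~\ref{P:3.2},
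\begin{equation}
\label{eq:4.3}
\|P_\nu u_L\|_{L^m(w)}\le C\nu^{d(\frac1m-\frac1p)}c_\nu,\qquad w\in\W,
\end{equation}
for $m$ near $p$. Lemma~\ref{L:2.4}~(2) and $r_*<p$ imply that
$$
\|u_L\|_{X_p}\le C\|\{c_\nu\}\|_{\ell^p}\le C\Lambda.
$$
Proposition~\ref{P:3.1} and Lemma~\ref{L:2.1} now give a solution, and \eqref{eq:1.1} follows from \eqref{eq:3.4}.
\vspace{3pt}
\newline
\underline{Step 2.}
Let $p_H<p\le p_C$ and $m_*:=(N+1)/\gamma$. Then
$$
\frac{2N}{N-1}<m_*\le\frac{2(N+1)}{N-1},\qquad\frac p{m_*}=\frac1{m_*}+\frac2{N+1}<1.
$$
The estimate of Harmse~\cite{Ha} and Oberlin~\cite{O} states that
$$
\|E*G\|_{L^m}\le C\|G\|_{L^s}\quad\mbox{if}\quad
\frac1s=\frac1m+\frac{2}{N+1},\quad\frac{N+1}{2N}-\frac{2}{N+1}<\frac1m<\frac{N-1}{2N}.
$$
It applies to $m=m_*$, so $X:=L^{m_*}(\R^N\times(0,\infty))$ is $p$-admissible.

We have $r_*<2<m_*$. Moreover, $(N-1)m_*>(N+1)r_*$ because $\gamma<N-1$.
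Take $b>r_*$ close to $r_*$. Lemma~\ref{L:2.3} gives
$\|P_\nu u_L\|_{L^m}\le C\nu^{(N+1)(1/m-1/m_*)}c_\nu$ for $m$ near $m_*$.
Hence $\|u_L\|_X\le C\Lambda$ by Lemma~\ref{L:2.4}~(2).
Lemma~\ref{L:2.1} provides a solution, and H\"older's inequality gives \eqref{eq:1.1}.
\qed

The obstruction for $N\ge8$ comes from the exponent $r_0:=2(N-1)/(N+1)$,
which is the endpoint of Peral's fixed-time estimate \cite{Pe}.
We show that below $r_0$ even a local space-time $L^1$ bound fails.
\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T:1.2}.}
At $p=p_0$ we have $r_*=r_0$, and at $p=p_C$ we have $r_*=2N/(N+1)>r_0$.
At $p=p_S$ we have $N/r_*=\sigma+1+1/p_S$, whereas $N/r_0=\sigma+1+1/r_0$.
Since $p_S<3/2<r_0$ for $N\ge8$, it follows that $p_S<p_0<p_C$.

Let $p_S<p<p_0$, so that $1<r_*<r_0<2$, and suppose that the conclusion of Theorem~\ref{T:1.1} holds.
For $g\in C_c^\infty$ and small $\epsilon>0$, let $u^\epsilon$ be the corresponding solution with data $(0,\epsilon g)$.
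By \eqref{eq:1.1}, $\epsilon^{-1}|u^\epsilon|^p\to0$ in $L^1_{\rm loc}$.
Hence $\epsilon^{-1}u^\epsilon\to W(t)g$ as distributions by \eqref{eq:2.1}. Using \eqref{eq:1.1} again, we get
\begin{equation}
\label{eq:4.4}
\int_Z|W(t)g|\,dx\,dt\le C\|g\|_{r_*},\qquad Z:=B(0,5)\times(1,2).
\end{equation}

Fix a nonzero real $\psi\in C_c^\infty(B(0,1))$.
Then $\|W(t)\psi\|_\infty\le Ct^{-\sigma}$, and $\|W(t)\psi\|_2$ has a finite positive limit as $t\to\infty$.
For a large integer $M$, put $\psi_M:=\psi(M\cdot)$ and $A:=M^{-1-\sigma}$. By scaling,
\begin{equation}
\label{eq:4.5}
\|W(t)\psi_M\|_\infty\le CA,\qquad cA^2\le M\|W(t)\psi_M\|_2^2\le CA^2,\qquad 1<t<2.
\end{equation}
Let $x_1,\dots,x_M$ be uniformly distributed in $B(0,1)$ and let $\epsilon_1,\dots,\epsilon_M$ be symmetric random signs, all independent. Set
$$
g:=\sum_{j=1}^M\epsilon_j\psi_M(\cdot-x_j),\qquad v:=W(t)g.
$$
By \eqref{eq:4.5} we have ${\mathbb E}\int_Zv^2\ge cA^2$, and ${\mathbb E}v^2\le CA^2$ at each point of $Z$.
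Expanding the fourth power, we find
$$
{\mathbb E}v^4\le3({\mathbb E}v^2)^2+CA^2\,{\mathbb E}v^2\le CA^4\quad\mbox{in}\quad Z.
$$
H\"older's inequality then gives ${\mathbb E}\int_Z|v|\ge cA$.
On the other hand, since $r_*\le2$,
$$
{\mathbb E}\|g\|_{r_*}^{r_*}\le{\mathbb E}\int_{\R^N}\Big(\sum_j\psi_M(x-x_j)^2\Big)^{\frac{r_*}{2}}dx
\le M\|\psi_M\|_{r_*}^{r_*}=CM^{1-N}.
$$
Thus \eqref{eq:4.4} implies that $M^{-(N+1)/2}\le CM^{-(N-1)/r_*}$ for all large $M$.
This forces $r_*\ge r_0$, a contradiction.
\qed

\section{Proof of Theorem~\ref{T:1.3}~(1)}
In this section $N=3$.
By Lemmas~\ref{L:2.1} and \ref{L:2.2}, it suffices to find a $p$-admissible space $X$ on $\R^3\times(0,T)$, with $T\ge1$, such that
\begin{equation}
\label{eq:5.1}
\|u_L\|_X\le C\left(\|f\|_{W^{1,r}}+\|g\|_r\right)
\end{equation}
for data supported in $B(0,3)$.
We need this for $r=r(p)$ in cases (A), (C), and (D), and for some $r>r(p)$ arbitrarily close to $r(p)$ in case~(B).
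Set ${\mathcal D}:=\{|x|\le3+t,\ 0<t<1\}$.

\subsection{Cases (B), (C), and (D)}
\underline{Case (C)}:
If $p\le3$, then \eqref{eq:5.1} was obtained in the proof of Theorem~\ref{T:1.1}.
Let $3<p<5$ and use setting~(II). Then $1<r_*<\min\{2,p/2\}$.
Choose $b\in(r_*,\min\{2,p/2\})$ and define $c_\nu$ by \eqref{eq:4.1}.
Lemmas~\ref{L:2.3} and \ref{L:3.2} give \eqref{eq:4.3} for $m$ near $p$.
As before, Lemma~\ref{L:2.4} yields
\begin{equation}
\label{eq:5.2}
\|u_L\|_{X_p}\le C\left(\|\nabla f\|_{r_*}+\|g\|_{r_*}\right),\qquad f\in L^{3/\gamma}.
\end{equation}
This proves \eqref{eq:5.1} with $X=X_p$.
\vspace{5pt}
\newline
\underline{Case (B)}:
Take $\tilde p\in(p,5/2)$ close to $p$, and let $r:=r(\tilde p)$.
Let $X$ consist of the elements of $X_{\tilde p}$ vanishing outside ${\mathcal D}$, regarded as functions on $\R^3\times(0,1)$.
Then \eqref{eq:5.1} holds by Step~1 of the proof of Theorem~\ref{T:1.1}.
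If $\|v\|_X=1$ and $|G|\le|v|^p$, then $|G|\le(|v|+\chi_{\mathcal D})^{\tilde p}$.
Moreover, for $t<1$, $E*G$ vanishes outside ${\mathcal D}$.
Hence $\|E*G\|_X\le C$ by Proposition~\ref{P:3.1}. By homogeneity, $X$ is $p$-admissible.
\vspace{5pt}
\newline
\underline{Case (D)}:
Here $r=1/\gamma\ge2$.
Use setting~(II), and let $X$ consist of the elements of $X_p$ vanishing for $t>1$, regarded as functions on $\R^3\times(0,1)$.
Fix a Schwartz function $\zeta(t)$ with compactly supported Fourier transform and $|\zeta|\ge1$ on $[0,1]$.
By \eqref{eq:2.3} we have $\|K(\cdot,t)\|_1\le C\jb{t}$.
This and \eqref{eq:2.4} give, for $\nu\le1$ and $k\ge4$,
$$
\|\zeta U_\nu\varphi\|_{L^\infty(\R^4)}\le C\nu^{-1}\|\varphi\|_\infty,\qquad
\|\zeta U_\nu\varphi\|_{L^k(\R^4)}\le C\nu^{\frac4k-\frac32}\|\varphi\|_2.
$$
Let $m\ge2r=p-1$. Interpolating with $k=2m/r$, we obtain
$$
\|\zeta U_\nu\varphi\|_{L^m(\R^4)}\le C\nu^{\frac4m-\frac1r-1}\|\varphi\|_r.
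$$
Since $1/r=d/p$, it follows from \eqref{eq:2.2} and Lemma~\ref{L:3.2} that
$$
\|\chi_{\mathcal D}P_\nu u_L\|_{L^m(w)}\le C\nu^{d(\frac1m-\frac1p)}\left(\|P_\nu\nabla f\|_r+\|P_\nu g\|_r\right)
$$
for $\nu\le1$, $w\in\W$, and $m=p\pm1$.
By interpolation between $L^2$ and $L^\infty$, we have $\sum_\nu\|P_\nu h\|_r^r\le C\|h\|_r^r$.
As $r\le p$, Lemma~\ref{L:2.4}~(2) bounds the norm of $\chi_{\mathcal D}\sum_{\nu\le1}P_\nu u_L$ in $X$ by the right-hand side of \eqref{eq:5.1}.
Finally, $|P_*u_L|\le C(\|f\|_r+\|g\|_r)$ in ${\mathcal D}$, and $\chi_{\mathcal D}\in X$.
Since $u_L=\chi_{\mathcal D}u_L$ for $t<1$, we obtain \eqref{eq:5.1}.

\subsection{Case (A)}
Let $1<p<1+\sqrt2$ and $r=3p/(2p+1)$. Set
$$
b:=\min\left\{p,\frac{p+1}{p}\right\},\qquad\rho:=pb,\qquad a:=\frac2p-\frac2\rho=\frac{2}{pb'}.
$$
For each of the two possible values of $b$, a direct computation gives
\begin{equation}
\label{eq:5.3}
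1<b<2,\qquad b\le p<\rho\le\min\{b',r'\},\qquad p\left(1-\frac2\rho\right)<1,\qquad\frac2b<1+\frac1p.
\end{equation}
When $b=(p+1)/p$, each of the last two inequalities is equivalent to $p<1+\sqrt2$.
Following \cite{T}, for $\lambda\in2^\Z$ we put
$$
\|\varphi\|_{k,m;\lambda}:=\Big(\sum_Q\|\varphi\|_{L^m(Q)}^k\Big)^{\frac1k},
$$
where $Q$ runs over the dyadic cubes of side $\lambda$ in $\R^3$.
These are mixed Lebesgue norms, so the Riesz--Thorin theorem applies to them.
Let $A_t\varphi(x)$ be the mean of $\varphi$ over $\partial B(x,t)$, so that $W(t)=tA_t$.

\begin{lemma}
\label{L:5.1}
For $t>0$ and $\lambda,\nu\in2^\Z$,
\begin{align}
\label{eq:5.4}
\|A_t\varphi\|_{\rho,p;\lambda}&\le C\lambda^at^{-2+\frac2\rho}\|\varphi\|_r,\\
\label{eq:5.5}
\|U_\nu(t)\varphi\|_{\rho,p;\lambda}&\le C\lambda^a\nu^{1+\frac1p-\frac3b}(\nu+t)^{-1+\frac2\rho}\|\varphi\|_b.
\end{align}
\end{lemma}
{\bf Proof.}
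Any sphere meets a cube of side $\lambda$ in a set of area at most $C\lambda^2$.
Thus the normalized measure on a sphere of radius $t$ gives each cube a mass at most $C(\lambda/t)^2$, and these masses sum to one.
By Minkowski's inequality,
$$
\|A_t\varphi\|_{k,1;\lambda}\le C(\lambda/t)^{2/k'}\|\varphi\|_1,\qquad1\le k\le\infty.
$$
We interpolate this with the classical estimate $\|A_t\varphi\|_4\le Ct^{-3/2}\|\varphi\|_{4/3}$ (see \cite{S1}),
giving the latter the weight $\theta:=4/(3p')\in(0,1)$.
Then $1/r=1-\theta/4$ and $1/p=1-3\theta/4$.
Since $p<\rho\le r'$, we can choose $k$ with $1/\rho=(1-\theta)/k+\theta/4$.
Then $2(1-\theta)/k'=a$, and \eqref{eq:5.4} follows.

For \eqref{eq:5.5} we may assume that $\nu=1$.
By \eqref{eq:2.3} and the same area bound, every translate of $K(\cdot,t)$ has norm at most
$C\jb{t}^{-1}\lambda^{2/m}$ in $L^m(Q)$ and at most $C\jb{t}^{-1+2/m}$ in $L^m(\R^3)$. Hence
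$$
\|U_1(t)\varphi\|_{k,m;\lambda}\le C\lambda^{\frac2m-\frac2k}\jb{t}^{-1+\frac2k}\|\varphi\|_1,\qquad1\le m\le k\le\infty.
$$
Let $\vartheta:=2/b-1$. By \eqref{eq:5.3} we can choose $m$ and $k$ with $\vartheta/m=1/p-1/b'$ and $\vartheta/k=1/\rho-1/b'$.
Interpolation with the $L^2$ bound gives \eqref{eq:5.5}.
\qed

Let $X$ be the space of functions on $\R^3\times(0,1)$ with finite norm
$$
\|u\|_X:=\sup_{\lambda\le1}\lambda^{-a}\left(\int_0^1\|u(t)\|_{\rho,p;\lambda}^p\,dt\right)^{\frac1p}.
$$
For data supported in $B(0,3)$ and $0<t<1$, Kirchhoff's formula gives
$$
|u_L(t)|\le A_t|f|+tA_t(|\nabla f|+|g|)\le\int_t^7A_s|\nabla f|\,ds+tA_t(|\nabla f|+|g|).
$$
By \eqref{eq:5.3}, both $t^{-1+2/\rho}$ and $\int_t^7s^{-2+2/\rho}\,ds$ belong to $L^p(0,1)$.
Thus \eqref{eq:5.1} follows from \eqref{eq:5.4}.

It remains to check (X2). For any Schwartz function $\phi$,
\begin{equation}
\label{eq:5.6}
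\|\nu^{-3}\phi(\cdot/\nu)*\varphi\|_k\le C\nu^{-\frac3{k'}}\|\varphi\|_{k,1;\nu},\qquad1\le k\le\infty.
\end{equation}
Indeed, this is immediate for $k=1$ and $k=\infty$, and the general case follows by interpolation (compare \cite{T}).
Let $|G|\le|v|^p$ and $\nu\le1$. Then $\|G(s)\|_{b,1;\nu}\le\|v(s)\|_{\rho,p;\nu}^p$, and \eqref{eq:5.6} gives
$$
\int_0^1\|P_\nu G(s)\|_b\,ds\le C\nu^{-\frac3{b'}+pa}\|v\|_X^p=C\nu^{-\frac1{b'}}\|v\|_X^p.
$$
The norm of $(\nu+t)^{-1+2/\rho}$ in $L^p(0,1)$ is bounded uniformly in $\nu\le1$.
By Duhamel's formula, \eqref{eq:5.5}, and Minkowski's inequality,
$$
\|P_\nu(E*G)\|_X\le C\nu^{2+\frac1p-\frac3b}\int_0^1\|P_\nu G(s)\|_b\,ds\le C\nu^{1+\frac1p-\frac2b}\|v\|_X^p.
$$
This is summable over $\nu\le1$ by \eqref{eq:5.3}.
The kernels of $P_*W(t)$, $0\le t\le1$, form a bounded set of Schwartz functions.
Hence H\"older's inequality and \eqref{eq:5.6} give, for $\lambda\le1$,
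$$
\|P_*W(t)G(s)\|_{\rho,p;\lambda}\le\lambda^{\frac3p-\frac3\rho}\|P_*W(t)G(s)\|_\rho\le C\lambda^a\|G(s)\|_{b,1;1}.
$$
Thus $\|P_*(E*G)\|_X\le C\|v\|_X^p$, and $X$ is $p$-admissible.
This completes the proof of Theorem~\ref{T:1.3}~(1).
\qed

\section{Proofs of Theorems~\ref{T:1.3}~(2) and \ref{T:1.4}}
In this section $N=3$ and $f=0$.
Since $E$ is a nonnegative measure, \eqref{eq:2.1} shows that every solution with $g\ge0$ satisfies $u\ge W(t)g\ge0$.
As in \cite{J}, we use spherical means about the origin, denoted by a bar, and the variables
$s:=|x|$, $\xi:=t+s$, $\eta:=t-s$.
For $g\ge0$ and $G\ge0$, the classical formulas for radial waves read
\begin{equation}
\label{eq:6.1}
s\,\overline{W(t)g}=\frac12\int_{|\eta|}^\xi\tau\bar g(\tau)\,d\tau,\qquad
s\,\overline{E*G}=\frac14\int_{|\eta|}^\xi\int_{-\xi'}^{\eta}s'\,\bar G\,d\eta'\,d\xi',
\end{equation}
where $s'=(\xi'-\eta')/2$. If $p=1+\sqrt2$, then $p(p-2)=1$ and $\gamma=p-1$.

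\subsection{Necessary conditions}
The first lemma is the usual test function bound.
\begin{lemma}
\label{L:6.1}
Let $u$ be a solution in $\R^3\times(0,T)$ and let $\B(z,2R)\subset\R^3\times(0,T)$. Then
$\int_{\B(z,R)}|u|^p\le CR^{4-d}$, where $C$ depends only on $p$.
In particular, the essential infimum of $|u|$ on $\B(z,R)$ is at most $CR^{-\gamma}$.
\end{lemma}
{\bf Proof.}
Let $\phi=\zeta^k$, where $k\ge2p'$ is an integer and $\zeta$ is a standard cutoff function,
supported in $\B(z,2R)$ and equal to one on $\B(z,R)$.
Then $|\partial_t^2\phi-\Delta\phi|\le CR^{-2}\phi^{1/p}$.
By Definition~\ref{D:1.1} and H\"older's inequality,
$\int|u|^p\phi\le CR^{-2+4/p'}(\int|u|^p\phi)^{1/p}$. Since $d=2p'$, the lemma follows.
\qed

\begin{lemma}
\label{L:6.2}
Let $p=1+\sqrt2$, $g\ge0$, and $I(\eta):=\int_\eta^{2\eta}\tau\bar g(\tau)\,d\tau$.
If problem~\eqref{eq:P} has a local-in-time solution, then
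$$
\limsup_{R\to0}\,|\log R|^{\frac1{p-1}}\int_0^RI(\eta)^p\,d\eta\le C_0,
$$
where $C_0$ is an absolute constant.
\end{lemma}
{\bf Proof.}
Let $u$ be a solution in $\R^3\times(0,T)$ with $T<\infty$, and let $V:=s\bar u$.
For $0<\eta<T/2$, set
$$
H(\eta):=\frac12I(\eta)+\frac14\int_\eta^{2\eta}\int_0^{\eta/2}(s')^{1-p}V^p\,d\eta'\,d\xi',\qquad
J(\eta):=\int_0^\eta H(\tau)^p\,d\tau.
$$
By \eqref{eq:2.1}, \eqref{eq:6.1}, and Jensen's inequality, $V\ge H(\eta)$ almost everywhere in $\{\xi\ge2\eta,\ t<T\}$.
In the double integral we have $\xi'\ge2\eta'$ and $s'\le\eta$.
Hence $H(\eta)\ge c\eta^{2-p}J(\eta/2)$. Since $p(p-2)=1$, we obtain
\begin{equation}
\label{eq:6.2}
\int_R^{2R}H^p\,d\eta\ge cJ(R/2)^p,\qquad0<R\le T/6.
\end{equation}
On the set $\{R<\eta<2R,\ 4R<\xi<5R\}$ we have $R<s<2R$ and $5R/2<t<7R/2$.
The integral of $u^p$ over this set is at least $cR^{3-p}\int_R^{2R}H^p\,d\eta$.
By Lemma~\ref{L:6.1}, applied to a bounded number of balls of radius $R$, it is at most $CR^{4-d}=CR^{3-p}$.
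Together with \eqref{eq:6.2}, this gives $J(T/12)\le C$.

Put $a_k:=J(4^{-k}T/12)$. Then $a_0\le C$, and \eqref{eq:6.2} gives $a_{k+1}+ca_{k+1}^p\le a_k$.
For a large absolute constant $M$, the sequence $y_k:=M(k+1)^{-1/(p-1)}$ satisfies $a_0\le y_0$ and $y_k\le y_{k+1}+cy_{k+1}^p$.
By induction, $a_k\le y_k$ for all $k$.
Since $J$ is nondecreasing and $I\le2H$, the lemma follows.
\qed

\subsection{Completion of the proofs}
{\bf Proof of Theorem~\ref{T:1.3}~(2).}
In each case we define $g$ and suppose that a solution with data $(0,\epsilon g)$ exists in $\R^3\times(0,T)$.
The constants $c$ below may depend on $\epsilon$.
\vspace{3pt}
\newline
\underline{Case (A)}:
Let $g:=|x|^{-2-1/p}\chi_{B(0,1)}$. Then $g\in L^r$ for $r<r(p)$.
By \eqref{eq:6.1} we have $su\ge c\eta^{-1/p}$ for $0<2\eta<\xi<\min\{1,T\}$.
This contradicts $u\in L^p_{\rm loc}$.
\vspace{3pt}
\newline
\underline{Case (B)}:
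Let $R_j:=\exp(-2^{j^2})$ and
$$
g:=\sum_{j=1}^\infty2^{-j}R_j^{-p}\chi_{B(0,2R_j)}.
$$
Then $g\in L^r$ for $r\le3/p$. For the datum $\epsilon g$ we have $I(\eta)\ge c2^{-j}R_j^{-p}\eta^2$ if $\eta<R_j$.
Since $p^2=2p+1$, it follows that $\int_0^{R_j}I^p\,d\eta\ge c2^{-jp}$.
This contradicts Lemma~\ref{L:6.2}.
\vspace{3pt}
\newline
\underline{Case (C)}:
Choose $\alpha$ with $\gamma+1<\alpha<3/r$, and let $g:=|x|^{-\alpha}\chi_{B(0,1)}\in L^r$.
For small $R$ we have $u\ge cR^{1-\alpha}$ in $\B((0,4R),R)$.
This contradicts Lemma~\ref{L:6.1} as $R\to0$.
\vspace{3pt}
\newline
\underline{Case (D)}:
Choose $\alpha$ with $\gamma<\alpha<1/r$, and let
$$
g:=\sum_{j=1}^\infty2^{-j}\left||x|-\frac1j\right|^{-\alpha}\chi_{B(0,2)}\in L^r.
$$
Fix $j$ with $1/j<T$. If $(x,t)\in\B((0,1/j),R)$, then $||y|-1/j|\le2R$ for all $y\in\partial B(x,t)$.
Hence $u\ge c_jR^{-\alpha}$ in this ball for small $R$.
This contradicts Lemma~\ref{L:6.1} as $R\to0$.
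\qed

\noindent
{\bf Proof of Theorem~\ref{T:1.4}.}
Write $L(s):=\log(e+1/s)$. Since $p(p-2)=1$, we have
\begin{equation}
\label{eq:6.3}
cL(R)^{-\frac1{p-1}}\le\int_0^R\left(\eta^2h_*(\eta)\right)^pd\eta
=\int_0^R\eta^{-1}L(\eta)^{-\frac p{p-1}}d\eta\le CL(R)^{-\frac1{p-1}}
\end{equation}
for $0<R\le3$.
Under the assumption of (2), $I(\eta)\ge cc^*\eta^2h_*(\eta)$ for small $\eta$.
Thus (2) follows from \eqref{eq:6.3} and Lemma~\ref{L:6.2} if $c^*$ is large.

To prove (1), let $v:=W(t)h_*(|\cdot|)$. We claim that
\begin{equation}
\label{eq:6.4}
v\le C\xi^{-1}\eta^2h_*(|\eta|).
\end{equation}
If $\xi\le2|\eta|$, this follows from \eqref{eq:6.1} and $\xi-|\eta|\le2s$.
If $\xi\ge2|\eta|$, then $s\ge\xi/4$, and we use $\int_{|\eta|}^\infty\tau h_*(\tau)\,d\tau\le C\eta^2h_*(|\eta|)$, which holds because $p>2$.
By \eqref{eq:6.1}, \eqref{eq:6.3}, and \eqref{eq:6.4}, for $\xi\le3$ we get
$$
s\,E*v^p\le C\int_{|\eta|}^\xi(\xi')^{1-p}L(\xi')^{-\frac1{p-1}}d\xi'
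=C\int_{|\eta|}^\xi\xi'h_*(\xi')\,d\xi'\le Csv.
$$
Let ${\mathcal D}':=\{|x|\le1+t,\ 0<t<1\}$. Then $\xi\le3$ in ${\mathcal D}'$, and $v\in L^p({\mathcal D}')$ by \eqref{eq:6.4}.
Hence the space of functions vanishing outside ${\mathcal D}'$, with norm $\|u/v\|_{L^\infty({\mathcal D}')}$, is $p$-admissible on $\R^3\times(0,1)$.
The norm of $u_L$ in this space is at most $c_*$. Lemma~\ref{L:2.1} gives (1) if $c_*$ is small.
\qed

\section{Discussions}
\underline{Global solutions for $N=3$}:
Let $p\ge2$, so that $r_*\ge1$.
Then all data with $f\in L^{3/\gamma}$ and $\|\nabla f\|_{r_*}+\|g\|_{r_*}$ small enough have global-in-time solutions if and only if
$$
1+\sqrt2<p\le5.
$$
Sufficiency follows from Theorem~\ref{T:1.1} for $p\le3$ and from \eqref{eq:5.2}, which uses no support condition, for $3<p<5$.
The case $p=5$ is the classical small energy theorem (see \cite{LS}).
Necessity follows from Theorem~\ref{T:1.3}~(2).
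\vspace{5pt}
\newline
\underline{Higher dimensions}:
The assumption $N\le7$ is used only for the inequality $r_*<p$ in \eqref{eq:4.2}.
Let $N\ge2$, $p_S<p\le p_C$, and $1<b<\min\{p,(p+1)/p\}$.
Then \eqref{eq:4.3} still gives a global-in-time solution for $(f,g)\in L^{N/\gamma}\times L^{r_*}$, provided that $\|\{c_\nu\}\|_{\ell^p}$ is small.
This quantity is the norm of $(\nabla f,g)$ in the Besov space $\dot B^{N/b-\gamma-1}_{b,p}$.
For $N\ge8$ we have not determined the exact range of $p$ for which smallness in $L^{r_*}$ suffices.
Theorem~\ref{T:1.2} shows that this range does not reach $p_S$.
That theorem excludes solutions obeying \eqref{eq:1.1}, and it makes no claim about solutions without this bound.
\vspace{5pt}
\newline
\underline{Other nonlinearities and uniqueness}:
The existence proofs use the nonlinearity only through Lemma~\ref{L:2.1} and the scaling in Lemma~\ref{L:2.2}.
They therefore apply to every $F$ with $F(0)=0$ and
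$$
|F(u)-F(v)|\le C(|u|+|v|)^{p-1}|u-v|,
$$
since this condition is preserved by the scaling. Examples are $F(u)=\pm|u|^{p-1}u$.
The solution in Theorem~\ref{T:1.1} is unique in a small ball of the space used to construct it,
and it depends Lipschitz continuously on the data.
We do not assert uniqueness in the whole class of Definition~\ref{D:1.1}.
The nonexistence statements in Theorems~\ref{T:1.3} and \ref{T:1.4}, by contrast, hold in that whole class.

\end{document}
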